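\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}\quad}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\PCopt}{\overline{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Price of the Best Oblivious Wireless Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much capacity is lost in the SINR model when transmission power must be a function of link length. For a power law fixed in advance, the loss is known to be $\Theta(\log\log\Delta)$, where $\Delta$ is the ratio of the longest to the shortest length. We show that choosing the exponent from a short list, even at random, lowers it to $\BO(\log\log\log\Delta)$ in every metric space. Three exponents already give $\BO(\sqrt{\log\log\Delta})$.

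The triple logarithm is optimal for monotone functions. For arbitrary functions of length the loss is $\Theta(\log\log\log\Delta/\log\log\log\log\Delta)$, whether the function is drawn without seeing the links or is optimized for them.
\end{abstract}

\maketitle

\section{Introduction}

Many more wireless links can share a channel if their senders use different powers. Optimal powers depend on the positions of all the links, and they must be recomputed when the links change. It is therefore attractive to use \emph{oblivious} power, where all senders apply one function to the lengths of their own links. The usual choices are the assignments $\calP_p$, which give a link of length $\ell$ power proportional to $\ell^{p\alpha}$, with $\alpha$ the path-loss constant.

We measure the cost of this simplicity on the \emph{capacity} problem, which asks for as many simultaneously successful links as possible. Halld\'orsson, Holzer, Mitra and Wattenhofer \cite{HHMW} proved that each fixed $\calP_p$, $0<p<1$, comes within a factor $\BO(\log\log\Delta)$ of unrestricted power control. This matches a lower bound of Halld\'orsson \cite{H}, and to our knowledge it has remained the best guarantee for any oblivious scheme.

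That lower bound first fixes the function and then builds links to defeat it. A network, however, can support several functions and select one of them. How much does such a choice help? Does every instance have some oblivious assignment within a constant factor of the optimum?

\subsection{Our Contributions}

A choice of exponent improves the guarantee of \cite{HHMW} exponentially, but no choice of function gives a constant. We obtain the exact order of the worst-case loss in each of the following settings.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
Available power functions & Loss in capacity\\ \hline
One fixed exponent \cite{H,HHMW} & $\Theta(\log\log\Delta)$\\
A best list of $2k-1$ exponents, $k\le\log\log\log\Delta$ & $\Theta(k(\log\log\Delta)^{1/k})$\\
All exponents, or all non-decreasing functions & $\Theta(\log\log\log\Delta)$\\
All functions of length & $\Theta(\log\log\log\Delta/\log\log\log\log\Delta)$
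\end{tabular}
\end{center}

Our upper bounds hold in any metric space and for any $\alpha>0$. They also hold in expectation when the function is drawn from a distribution that depends on the links only through $\Delta$. Our lower bounds hold on the real line, even if the function is selected after the links are known.

The idea is to arrange a feasible set in a forest, in which a link lies below the much longer links near it. Mean power ($p=1/2$) is within a constant factor unless most links lie on long paths of this forest. Along such a path, the shorter links cluster around one endpoint of each longer link. If the length jumps by a factor $2^t$, an exponent at distance about $1/t$ from $0$ or from $1$ is suitable, depending on the endpoint. The exponent $\eps$ in fact serves all jumps with $1/\eps\le t\le1/\eps^2$. Since $t\le\log\Delta$, only $\log\log\log\Delta$ such ranges are needed. A small random perturbation of the power function saves the last factor.

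\subsection{Related Work}

Worst-case analysis of the SINR model began with Moscibroda and Wattenhofer \cite{MW}. Fangh\"anel et al.\ \cite{FKRV} introduced mean power and showed that each oblivious assignment loses a factor $\Omega(n)$ on some set of $n$ links. The upper bound for mean power went from $\BO(\log n\cdot\log\log\Delta)$ \cite{H} to $\BO(\log n+\log\log\Delta)$ \cite{HM} and then to $\BO(\log\log\Delta)$ \cite{HHMW}. Halld\'orsson and Tonoyan \cite{HT} extended the last bound to scheduling and weighted capacity, for suitable exponents in metrics of doubling dimension below $\alpha$. Tonoyan \cite{T} showed that uniform and linear power never beat mean power by more than a constant factor, so choosing among these three does not help. With powers that are not oblivious, Kesselheim \cite{K11,K12} approximates capacity within a constant factor.

We use several known tools. Lemma \ref{lem:thin} combines signal strengthening \cite{FKRV,HW} with the independence of links \cite{H}, in the spirit of \cite{K12}. Link reversal is from \cite{KV}. Lemma \ref{lem:ind} and Proposition \ref{prop:pack} use the nearest-link arguments of \cite{KV,HM,HHMW}. The efficiency of mean power for nearly symmetric interference was observed in \cite{HM}. Our lower bounds are assembled from nested links on a line, like those of \cite{MW,FKRV,H}.

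\subsection{Outline of the Paper}

After the definitions in Section \ref{sec:model}, we state the structural results in Section \ref{sec:structural} and derive a capacity algorithm in Section \ref{sec:app}. The main proofs are in Section \ref{sec:proofs}. Section \ref{sec:further} treats scheduling and bounded power.

\section{Model and Definitions}\label{sec:model}

Let $L$ be a set of $n$ links in a metric space. A link $v$ has a sender $s_v$, a receiver $r_v$ and a length $\ell_v=d(s_v,r_v)>0$. Put $d_{wv}=d(s_w,r_v)$, and let $\delta(v,w)$ be the least distance between an endpoint of $v$ and an endpoint of $w$. We fix a total order $\prec$ of the links by non-decreasing length.

Let $\alpha,\beta>0$ and $N\ge0$. Given positive powers $\calP=(P_v)$, a set $S$ is \emph{$\calP$-feasible} if
\[
P_v/\ell_v^\alpha\ \ge\ \beta\Big(N+\sum_{w\in S\setminus\{v\}}P_w/d_{wv}^\alpha\Big)\qquad\text{for all }v\in S.
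\]
It is \emph{feasible} if this holds for some $\calP$. The largest sizes of such subsets of $L$ are $OPT^{\calP}(L)$ and $\PCopt(L)$. An assignment is \emph{oblivious} if $P_v=f(\ell_v)$ for a function $f:(0,\infty)\to(0,\infty)$. In superscripts we write $f$ for this assignment and $p$ for $\calP_p$.

Logarithms are binary. We let $\Delta$ be an upper bound on the ratio of any two lengths in $L$, larger than a suitable constant, and we set
\[
D=\log\log\Delta,\qquad K=\lceil\log\log\log\Delta\rceil .
\]
Implied constants depend only on $\alpha$ and $\beta$. In particular, they do not depend on $p$.

\header{Non-weak links}
As in \cite{HHMW}, the assignments in our upper bounds are scaled by a common factor so that all links are \emph{non-weak}, meaning that $P_v/\ell_v^\alpha\ge2\beta N$. Section \ref{sec:further} considers a power limit that prevents this. The lower bounds hold for every scaling.

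\header{Affectance}
For $w\ne v$, let
\[
a_w(v)=\frac{P_w}{P_v}\Big(\frac{\ell_v}{d_{wv}}\Big)^{\alpha},\qquad
b_v(w)=\min(1,2\beta a_v(w))+\min(1,2\beta a_w(v)).
\]
We put $a_v(v)=0$ and extend the notation to sets by summation. A $\calP$-feasible set $S$ has $a_S(v)\le1/\beta$ for all $v\in S$. Conversely, a set of non-weak links with $a_S(v)\le1/(2\beta)$ for all $v\in S$ is $\calP$-feasible. The \emph{inductive independence} measure of \cite{HHMW} is, up to a factor of $2$,
\[
\hat b_v(S)=\sum_{w\in S,\ w\succ v}b_v(w).
\]

\header{Reversal}
The \emph{dual} of $\calP$ is $\calP^*$, with $P^*_v$ proportional to $\ell_v^\alpha/P_v$. Thus $\calP_p^*=\calP_{1-p}$. If we reverse all links and pass to the dual, then $a_w(v)$ and $a_v(w)$ are exchanged.

\header{Sparse sets}
A set $X$ is \emph{$\calP$-sparse} if $a_X(v)+a_v(X)\le\eta:=\min(1/(4\beta),102^{-\alpha})$ for all $v\in X$. Such a set is $\calP$-feasible when its links are non-weak. We also use the quantity
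\[
\sigma(v,w)=\sqrt{a_v(w)a_w(v)}=\Big(\frac{\ell_v\ell_w}{d_{vw}d_{wv}}\Big)^{\alpha/2},
\]
which does not depend on the powers. The next two lemmas are proved in Appendix \ref{app:model}.

\begin{lemma}\label{lem:thin}
\textup{(i)} If $R\ge1$ and $\sum_{v\in X}\hat b^{\calP}_v(X)\le R|X|$, then $X$ has a $\calP$-sparse subset of size $\Omega(|X|/R)$. Every $\calP$-feasible set satisfies the hypothesis with $R=2$.

\textup{(ii)} If $T$ is sparse under some assignment, then for all distinct $v,w\in T$,
\begin{equation}\label{eq:sep}
\sum_{u\in T\setminus\{v\}}\sigma(v,u)\le102^{-\alpha}\qquad\text{and}\qquad\delta(v,w)\ge100\min(\ell_v,\ell_w).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:ind}
If $0\le p\le1$ and $X$ is $\calP_p$-sparse, then $\hat b^p_v(X)=\BO(1)$ for every $v\in L$.
\end{lemma}

\section{Structural Properties}\label{sec:structural}

The main theorem of \cite{HHMW} says that, for fixed $0<p<1$, every feasible set $S$ has $\hat b^p_v(S)=\BO(D)$ for all links $v$. This is tight, so a better bound must use more than one exponent. For an integer $1\le k\le\log D$, define a list of $2k-1$ exponents by
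\[
\Pi_k=\big\{\,2^{-R^j},\ 1-2^{-R^j}\ :\ j=0,\dots,k-1\,\big\},\qquad R=D^{1/k}.
\]

\begin{theorem}\label{thm:list}
Every feasible set $S\subseteq L$ has subsets $S_p$, $p\in\Pi_k$, such that $S_p$ is $\calP_p$-feasible, $\hat b_v^p(S_p)=\BO(1)$ for all $v\in L$, and
\[
|S|=\BO(D^{1/k})\cdot\sum_{p\in\Pi_k}|S_p| .
\]
\end{theorem}

For $k=1$ this is the capacity bound of \cite{HHMW} for mean power. For $k=\lfloor\log D\rfloor$ we have $D^{1/k}\le4$, and so
\begin{equation}\label{eq:sum}
\PCopt(L)=\BO\Big(\sum_{p\in\Pi_k}OPT^p(L)\Big)=\BO(\log\log\log\Delta)\cdot\max_{p\in\Pi_k}OPT^p(L).
\end{equation}
Functions that are not monotone do slightly better.

\begin{theorem}\label{thm:dither}
There is a distribution on functions $f$, depending only on $\Delta$ and $\alpha$ (apart from scaling), such that every $L$ satisfies
\[
\PCopt(L)=\BO(K/\log K)\cdot\mathbb E\big[OPT^f(L)\big].
\]
\end{theorem}

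None of these bounds can be improved.

\begin{theorem}\label{thm:lower}
In each of the following cases there is a feasible set $L$ on the real line, with length ratio at most $\Delta$, that has the stated property.
\begin{enumerate}
\item[(a)] Given $k\le\log D$ and a set $\Pi$ of $2k-1$ reals, $OPT^p(L)=\BO(|L|/(kD^{1/k}))$ for all $p\in\Pi$.
\item[(b)] $OPT^f(L)=\BO(|L|/K)$ simultaneously for all non-decreasing $f$.
\item[(c)] $OPT^f(L)=\BO(|L|\log K/K)$ simultaneously for all $f$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:list} counts links, and it cannot be strengthened to a partition of $S$. We prove the following in Appendix \ref{app:part}.

\begin{proposition}\label{prop:part}
Some feasible set on the line, with length ratio at most $\Delta$, needs $\Omega(\log\log\Delta)$ parts in any partition in which each part is $\calP_p$-feasible for its own $p$.
\end{proposition}

\section{Applications}\label{sec:app}

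We use the greedy algorithm \textbf{Gr} of \cite{HM}, with its analysis from \cite{HHMW}. Given $p$, it scans the links in the order $\prec$ and adds $v$ to an initially empty set $Y$ if $\sum_{w\in Y}b^p_w(v)<1/2$. It returns the links $v\in Y$ with $a^p_Y(v)\le1/(2\beta)$, which form a $\calP_p$-feasible set.

\begin{corollary}\label{cor:alg}
Running \textup{\textbf{Gr}} for each $p\in\Pi_k$ and keeping the largest output approximates $\PCopt(L)$ within a factor $\BO(kD^{1/k})$. A single run with a uniformly random $p\in\Pi_k$ does so in expectation. For $k=\lfloor\log D\rfloor$ the factor is $\BO(\log\log\log\Delta)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:list} to an optimal set and consider the run for $p$. Each rejected link has weight at least $1/2$ to earlier members of $Y$. Hence $|S_p\setminus Y|/2\le\sum_{w\in Y}\hat b^p_w(S_p)=\BO(|Y|)$, and $|Y|=\Omega(|S_p|)$. The acceptance rule also gives $\sum_{v,w\in Y}\min(1,2\beta a_w(v))\le|Y|/2$. For at least half of the links $v\in Y$ the sum over $w$ is thus below $1$, and these links are returned. Now average over $p$.
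\end{proof}

\section{Proofs of the Structural Results}\label{sec:proofs}

\subsection{The Forest of a Feasible Set}

Let $S$ be feasible. By Lemma \ref{lem:thin}, it has a subset $T$ of size $\Omega(|S|)$ that satisfies \eqref{eq:sep}. Until Section \ref{sec:lower}, all links belong to $T$. We write
\[
W(\eps)=OPT^{\eps}(T)+OPT^{1-\eps}(T).
\]

The \emph{parent} $w^+$ of $w$ is the first link $v\succ w$ with $\delta(v,w)\le\ell_v$, if there is one. This defines a forest, in which ancestors and descendants will always be proper. By \eqref{eq:sep}, a parent is at least $100$ times as long as its child.

A link $v$ is \emph{tight} if it has exactly one child $v^-$ and $\delta(v,v^-)\le\ell_v/5$. The endpoint of $v$ that attains this distance is its \emph{anchor}. Put $y_v=\log\ell_v$. The \emph{gap} of a tight link is $t_v=y_v-y_{v^-}$, so $6<t_v\le\log\Delta$. The tight links induce disjoint paths in the forest, which we call \emph{chains}.

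\begin{lemma}\label{lem:forest}
\textup{(i)} If $w$ is $u$ or a descendant of $u$, each endpoint of $w$ is within $3\ell_u$ of each endpoint of $u$.

\textup{(ii)} If $w\prec v$ and $w$ is not a descendant of $v$, then $\delta(v,w)>\ell_v/2$.

\textup{(iii)} If $v$ is tight, each endpoint of a descendant of $v$ is at distance between $\ell_{v^-}$ and $\ell_v/4$ from the anchor of $v$. It is thus at distance at least $\ell_v/2$ from the other endpoint of $v$.
\end{lemma}

\begin{proof}
(i) A child $u'$ of $u$ has an endpoint within $2\ell_u$ of both endpoints of $u$, and $3\ell_{u'}\le\ell_u$. The claim follows by induction.

(ii) Suppose that $\delta(v,w)\le\ell_v/2$. Among $w$ and its ancestors, let $u$ be the last that precedes $v$. By (i) and \eqref{eq:sep},
\[
\delta(u,v)\le\ell_v/2+3\ell_u\le\ell_v/2+0.03\,\delta(u,v),
\]
so $\delta(u,v)\le\ell_v$. Hence $u$ has a parent $u^+\preceq v$. The choice of $u$ forces $u^+=v$, a contradiction.

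(iii) By (i) and \eqref{eq:sep}, the distance to the anchor is at least $97\ell_{v^-}$ and at most $\ell_v/5+3\ell_{v^-}\le\ell_v/4$.
\end{proof}

Mean power accounts for everything outside the chains.

\begin{lemma}\label{lem:mean}
The number of non-tight links and the number of chains are both $\BO(W(1/2))$.
\end{lemma}

\begin{proof}
Let $E$ be the set of non-tight links with at most one child. It contains the leaves, which are at least as numerous as the links with several children. So there are at most $2|E|$ non-tight links. The child of the lowest link of a chain is not tight, so there are also at most $2|E|$ chains.

Let $w\prec v$ be in $E$. If $w$ is a descendant of $v$, Lemma \ref{lem:forest}(i) applied to the child of $v$ gives $\delta(v,w)\ge\ell_v/5-3\ell_v/100\ge\ell_v/6$. Otherwise the same bound follows from Lemma \ref{lem:forest}(ii). Thus $d_{vw}$ and $d_{wv}$ both lie between $\delta(v,w)$ and $13\delta(v,w)$. Under mean power, $a_v(w)$ and $a_w(v)$ are then at most $13^{\alpha/2}\sigma(v,w)$. By \eqref{eq:sep} and Lemma \ref{lem:thin}(i), $|E|=\BO(OPT^{1/2}(T))$.
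\end{proof}

To bound interference between different branches, we need a packing estimate.

\begin{proposition}\label{prop:pack}
Fix $w$. Let $Z$ be a set of links $u\succ w$ with $\delta(u,w)>\ell_u/2$, whose lengths differ by a factor of at most $2$. Then $\sum_{u\in Z}(\ell_u/\delta(u,w))^\alpha\le2^\alpha+1$.
\end{proposition}

\begin{proof}
Let $u_0\in Z$ minimize $\delta(u_0,w)$. Its term is at most $2^\alpha$. For any other $u\in Z$, the lengths $\ell_u,\ell_w,\ell_{u_0}$ are all below $2\delta(u,w)$. Passing through $w$, we see that $d_{uu_0},d_{u_0u}\le8\delta(u,w)$. Hence $(\ell_u/\delta(u,w))^\alpha\le12^\alpha\sigma(u_0,u)$, and by \eqref{eq:sep} these terms sum to at most $1$.
\end{proof}

The next lemma is the main step in both upper bounds. Condition (A) makes power grow along a branch, and (B) keeps other branches far away. Conditions (C) and (C$'$) each keep a link from drowning out its descendants.

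\begin{lemma}\label{lem:key}
Let $0<\eps\le1/2$, $M\ge0$ and $R\ge1$. Let $P_v$ be proportional to $2^{\alpha h_v}$, where $h_v=\eps y_v+U_v$ and $0\le U_v\le M$. Let $X$ be a set of tight links such that
\begin{enumerate}
\item[(A)] $h_v\ge h_w+1$ whenever $v\in X$ is an ancestor of $w\in X$, and
\item[(B)] each $v\in X$ has a link $u(v)$ above it on its chain with $y_{u(v)}-y_v\ge2M+1/\eps$.
\end{enumerate}
Suppose also that one of the following holds:
\begin{enumerate}
\item[(C)] $R=1$, and each $v\in X$ has a tight child and satisfies $\eps t_v+M\le t_{v^-}/2$;
\item[(C$'$)] $M=0$, and each $v\in X$ satisfies $t_v\le\eps^{-R}$.
\end{enumerate}
Then $|X|=\BO(R)\cdot\big(OPT^{\calP}(T)+OPT^{\calP^*}(T)\big)$.
\end{lemma}

\begin{proof}
Split $X$ according to whether the anchor is the sender or the receiver. Reversal preserves \eqref{eq:sep} and the forest, and it exchanges the two kinds of anchors. So a bound on $\hat b$ under $\calP$ for the first part gives the same bound under $\calP^*$ for the second. We may therefore assume that all anchors in $X$ are senders. By Lemma \ref{lem:thin}(i), it suffices to fix $w\in X$ and show that $\hat b^{\calP}_w(X)=\BO(R)$.

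\header{Affectance on ancestors}
Let $v$ be the $i$-th ancestor of $w$ in $X$. Lemma \ref{lem:forest}(iii) gives $d_{wv}\ge\ell_v/2$, and (A) gives $h_v-h_w\ge i$. So $a_w(v)\le2^{\alpha(1-i)}$, and these terms sum to $\BO(1)$.

\header{Affectance from ancestors}
For an ancestor $v\in X$, put $z_v=y_{v^-}-y_w\ge0$. These numbers differ pairwise by more than $1$. Lemma \ref{lem:forest}(iii) gives $d_{vw}\ge\ell_{v^-}$, and $h_v-h_w\le\eps(t_v+z_v)+M$. Hence
\begin{equation}\label{eq:down}
a_v(w)\le2^{\alpha(h_v-h_w-z_v)}\le2^{\alpha(\eps t_v+M-z_v/2)}.
\end{equation}

Assume (C). The parent of $w$ contributes at most $2$ to $\hat b_w(X)$. For every other $v$, the grandchild $v^{--}$ is $w$ or an ancestor of $w$, and $z_v=t_{v^-}+(y_{v^{--}}-y_w)$. By \eqref{eq:down}, $a_v(w)\le2^{-\alpha(y_{v^{--}}-y_w)/2}$. The links $v^{--}$ are distinct, so these terms sum to $\BO(1)$.

Assume (C$'$). Call $v$ \emph{loud} if $z_v<4\eps t_v$. By \eqref{eq:down}, the other ancestors have $a_v(w)\le2^{-\alpha z_v/4}$, for a total of $\BO(1)$. If $v$ is loud and $v'\in X$ is above it, then
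\[
z_{v'}\ge z_v+t_v\ge\Big(1+\frac1{4\eps}\Big)z_v\ge\eps^{-1/2}z_v .
\]
So for $i\ge2$ the $i$-th loud link has $z_v\ge\eps^{-(i-2)/2}$. It also has $z_v<4\eps^{1-R}\le\eps^{-R-1}$. There are therefore at most $2R+4$ loud links, each contributing at most $2$.

\header{Other links}
Let $v\in X$ follow $w$ without being its ancestor, and let $u=u(v)$. Each descendant of $u$ is either a descendant of $v$ or lies on the chain from $v$ to $u$. So $w$ is not a descendant of $u$, and $\delta(u,w)>\ell_u/2$ by Lemma \ref{lem:forest}(ii). By part (iii), $\delta(v,w)\ge\delta(u,w)-\ell_u/4\ge\delta(u,w)/2$. Since $\eps\le1/2$ and $\ell_w\le\ell_v$, both $a_v(w)$ and $a_w(v)$ are at most
\[
2^{\alpha M}\Big(\frac{\ell_w^{\eps}\ell_v^{1-\eps}}{\delta(v,w)}\Big)^{\alpha}
\le 2^{\alpha(1+M-(y_u-y_v)/2)}\cdot\Big(\frac{\ell_w}{\ell_u}\Big)^{\eps\alpha}\Big(\frac{\ell_u}{\delta(u,w)}\Big)^{\alpha}.
\]
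The links $v$ with a given $u(v)=u$ lie on one chain. By (B), the first factor on the right sums over them to $\BO(2^{-\alpha/(2\eps)})$. Next group the links $u$ by $i=\lfloor y_u-y_w\rfloor$, and apply Proposition \ref{prop:pack} to each group. The total is
\[
\BO\Big(2^{-\alpha/(2\eps)}\sum_{i\ge0}2^{-i\eps\alpha}\Big)=\BO\big(2^{-\alpha/(2\eps)}/\eps\big)=\BO(1).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:slow}
For $\eps\in\{1/2,1/4\}$, the number of tight links $v$ that have a tight child and satisfy $2\eps t_v\le t_{v^-}$ is $\BO(W(1/2)+W(\eps))$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:mean} accounts for the top link of each chain. Apply Lemma \ref{lem:key} to the others, with $M=0$ and $u(v)=v^+$. Condition (C) is assumed, and (A) and (B) hold because all gaps exceed $1/\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:list}}

Call a tight link $v$ \emph{rising} if it has a tight parent with $t_{v^+}>t_v$. By Lemma \ref{lem:mean} and Corollary \ref{cor:slow} with $\eps=1/2$, all but $\BO(W(1/2))$ links of $T$ are rising.

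Let $R=D^{1/k}$. For $0\le j<k$, let $X_j$ consist of the rising links with $R^j\le\log t_v\le R^{j+1}$. These sets cover all rising links, since $1<\log t_v\le D$. With $\eps=2^{-R^j}$, the links of $X_j$ have $1/\eps\le t_v\le\eps^{-R}$. We apply Lemma \ref{lem:key} to $X_j$ with $M=0$ and $u(v)=v^+$. Condition (A) holds because $h_v-h_w\ge\eps t_v\ge1$, (B) holds because $t_{v^+}>t_v\ge1/\eps$, and (C$'$) is immediate. Hence $|X_j|=\BO(R\,W(2^{-R^j}))$, and
\[
|S|=\BO(|T|)=\BO(R)\sum_{p\in\Pi_k}OPT^p(T).
\]
By Lemma \ref{lem:thin}(i), $T$ has a $\calP_p$-sparse subset $S_p$ of size $\Omega(OPT^p(T))$. Lemma \ref{lem:ind} gives the bound on $\hat b^p_v(S_p)$. \qed

\subsection{Proof of Theorem \ref{thm:dither}}

Where the gaps along a chain grow moderately, we show that each link suits $\Omega(\log K)$ exponents. Where they grow very fast, a random perturbation supplies the increasing powers that (A) requires.

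Let $g=\lfloor K^{1/5}\rfloor$, $M=g^2$ and $m=g^4$. We may assume that $g\ge16$, so that $2^g\ge2M+2$. Let $U(i)$, $i\in\mathbb Z$, be independent and uniform on $\{1,\dots,M\}$. For $0\le j\le K$, define
\[
\eps_j=2^{-2^j},\qquad \calQ_j(\ell)=\ell^{\eps_j\alpha}\,2^{\alpha U(\lfloor\log\ell\rfloor)},
\]
and put $W_j=W(\eps_j)$ and $V_j=\mathbb E\big[OPT^{\calQ_j}(T)+OPT^{\calQ_j^*}(T)\big]$. We shall prove that
\begin{equation}\label{eq:three}
|T|=\BO\Big(g^4(W_0+W_1)+\frac1{\log g}\sum_jW_j+\frac1g\sum_jV_j\Big).
\end{equation}
To deduce the theorem, pick one of the three lists $(\calP_{\eps_0},\calP_{\eps_1})$, $(\calP_{\eps_j})_{j\le K}$ and $(\calQ_j)_{j\le K}$ uniformly. Pick a uniform member of that list, and replace it by its dual with probability $1/2$. The resulting function $f$ has
\[
\mathbb E[OPT^f(T)]=\frac{W_0+W_1}{12}+\frac1{6(K+1)}\sum_j(W_j+V_j),
\]
which is $\Omega(|T|\log K/K)$ by \eqref{eq:three}.

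\header{Segments}
Cut each chain between $v^-$ and $v$ whenever $t_v\le2t_{v^-}$. By Lemma \ref{lem:mean} and Corollary \ref{cor:slow}, this gives $\BO(W_0+W_1)$ pieces. Within a piece, the gaps more than double at each step. Discard the lowest $g$ links of each piece. Divide the rest into \emph{segments} $v_1,\dots,v_{2m+1}$ of consecutive links, numbered upwards, discarding at most $2m$ more. The links of $T$ outside the segments are covered by the first term of \eqref{eq:three}.

Every link $v$ in a segment has a tight child, and $t_v>t_{v^-}\ge2^g$. Put $\nu(v)=\log\log t_v$. Then $\log g\le\nu(v)\le K$, and $t_v\ge1/\eps_j$ exactly when $j\le\nu(v)$. A segment is \emph{flat} if $\nu(v_{2m})-\nu(v_m)\le g^3$, and \emph{steep} otherwise.

\header{Flat segments}
In a flat segment, at least $m/2$ of the links $v\in\{v_{m+1},\dots,v_{2m}\}$ have $\nu(v)-\nu(v^-)\le2/g$. Since $\log t_v=2^{\nu(v)}\ge g$, such a link satisfies
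\[
1+\log t_v-\log t_{v^-}\le1+2^{\nu(v)}\big(1-2^{-2/g}\big)\le3\cdot2^{\nu(v)}/g .
\]
Put it in $X_j$ for each integer $j$ with $\nu(v)-\log g+2\le j\le\nu(v)$. There are at least $\log g-3$ such integers, all in $[0,K]$. For each of them the right side above is at most $2^j$, which means that $\eps_jt_v\le t_{v^-}/2$. Also $t_{v^+}>t_v\ge1/\eps_j$. So Lemma \ref{lem:key} applies to $X_j$ and the unperturbed assignment $\calP_{\eps_j}$, with $u(v)=v^+$ and condition (C). It gives $|X_j|=\BO(W_j)$. Summing over $j$, we find that the flat segments are covered by the second term of \eqref{eq:three}.

\header{Steep segments}
A steep segment is \emph{active} for $j$ if $\nu(v_m)\le j\le\nu(v_{2m})-1$. This holds for at least $g^3-2$ integers $j\in[0,K]$. Fix $j$ and write $\eps=\eps_j$. In an active segment,
\begin{equation}\label{eq:active}
2M+2\le t_{v_m}\le1/\eps\qquad\text{and}\qquad t_{v_{2m}}\ge1/\eps^2 .
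\end{equation}
Split $v_1,\dots,v_m$ into $M$ consecutive groups of $M$ links. Let $U_v=U(\lfloor y_v\rfloor)$. From the $i$-th group select one link with $U_v=i$, if there is one. The values $U_v$ along a chain are independent, so each group yields a link with probability $1-(1-1/M)^M\ge1/2$. Let $X$ consist of the links selected in all active segments.

We check the conditions of Lemma \ref{lem:key} for $X$ and $\calQ_j$, using \eqref{eq:active}. For (A), let $v\in X$ be an ancestor of $w\in X$. If they share a segment, then $U_v\ge U_w+1$ and $y_v>y_w$. Otherwise $v$ is above the whole segment of $w$, so $y_v-y_w\ge1/\eps^2$ and $h_v-h_w\ge1/\eps-M\ge1$. For (B), take $u(v)=v_{2m}$ and note that $1/\eps^2\ge2M+1/\eps$. For (C), we have $\eps t_v+M\le1+M\le2^{g-1}\le t_{v^-}/2$.

Taking expectations in the lemma, we find that $\BO(V_j/M)$ segments are active for $j$. Thus there are $\BO(g^{-5}\sum_jV_j)$ steep segments, each with $\BO(g^4)$ links. This gives the last term of \eqref{eq:three}. \qed

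\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $\gamma=1+8\beta$, and fix $G\ge4$ with $(G/2)^\alpha\ge\gamma^2$. Let $C$ be a finite set of integers. Write $y^-$ for the predecessor of $y$ in $C$, with $y^-=y-1$ for the least element. The \emph{ladder} on $C$ has one link for each $y\in C$, with
\[
s_y=G^{2y^-+1},\qquad r_y=s_y+G^{2y}.
\]
We identify this link with $y$. For $x<y$ in $C$ we have $s_x<s_y\le\ell_y$ and $r_x\le s_y/2$. Hence
\begin{equation}\label{eq:ladder}
\ell_y\le d_{xy}\le2\ell_y\qquad\text{and}\qquad s_y/2\le d_{yx}\le s_y .
\end{equation}

Give the $i$-th link of the ladder power $\gamma^i$. If $y$ comes $i$ places after $x$, then $y^--x\ge i-1$, so
\[
a_x(y)\le\gamma^{-i}\qquad\text{and}\qquad a_y(x)\le\gamma^i(2G^{1-2i})^\alpha\le\gamma^i(2/G)^{\alpha i}\le\gamma^{-i}.
\]
Each link thus receives, and causes, total affectance at most $2/(\gamma-1)=1/(4\beta)$. After scaling the powers, any finite union of ladders translated far enough apart is feasible, and so is its reversal. All our instances have this form.

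\begin{lemma}\label{lem:ladder}
There is an integer $c=c(\alpha,\beta)\ge1$ with the following property. Let $A$ be a subset of a ladder that is feasible under a function $f$, and put $h(y)=\log f(G^{2y})$. Then for all $x<y$ in $A$,
\begin{align}
h(y)-h(x)&\le c\,(y^--x+1),\label{eq:L1}\\
|A\cap[x,y)|&\le c\max\big(1,\,h(y)-h(x)\big).\label{eq:L2}
\end{align}
Here $y^-$ is the predecessor in the whole ladder.
\end{lemma}

\begin{proof}
From $a_y(x)\le1/\beta$ and \eqref{eq:ladder} we get $P_y/P_x\le G^{\alpha(2(y^--x)+1)}/\beta$, which gives \eqref{eq:L1}.

Let $\theta=\beta/2^\alpha$. By \eqref{eq:ladder}, each link of $A$ has at least $\theta$ times the total power of the earlier links of $A$. The running total therefore grows by a factor of at least $1+\theta$ with each link, and the latest link holds at least a fraction $\theta/(1+\theta)$ of it. So $P_y\ge\theta(1+\theta)^{|A\cap[x,y)|-1}P_x$, which gives \eqref{eq:L2}.
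\end{proof}

\begin{proof}[Proof of (a)]
Suppose first that at most $k-1$ members of $\Pi$ are below $1/2$. Under $\calP_p$ we have $h(y)-h(x)=2\alpha p(y-x)\log G$. After enlarging $c$, we may thus replace $h(y)-h(x)$ by $p(y-x)$ in \eqref{eq:L1} and \eqref{eq:L2}. Set $z_1=2$ and $z_{i+1}=\lceil4cz_i/p_i\rceil$, where $p_i$ is the least member of $\Pi\cup\{1/2\}$ that is at least $1/z_i$. Let $L$ be the ladder on $\{z_1,\dots,z_{q+1}\}$, with $q$ chosen below.

Let $p\in\Pi$, and let $A$ be $\calP_p$-feasible with $|A|\ge3$ and largest element $z_{i+1}$. By \eqref{eq:L1}, $p\le2cz_i/z_{i+1}<p_i$. Hence $p<1/z_i$ by the choice of $p_i$. Applying \eqref{eq:L2} to the smallest and the second largest element of $A$ gives $|A|\le c+2$.

The numbers $p_i\le1/2$ are non-increasing and take at most $k$ values. For a constant $c'$ we have $\log z_{i+1}\le\log z_i+c'\log(1/p_i)$. At the start of a stretch of $q_j$ steps with the same $p_i$, we have $\log(1/p_i)\le\log z_i$. The stretch therefore multiplies $\log z_i$ by at most $1+c'q_j$. By the AM--GM inequality, $\log z_{q+1}\le(1+c'q/k)^k$. Take $q=\lfloor k((D/2)^{1/k}-1)/c'\rfloor$. Then $\log z_{q+1}\le D/2$, so the length ratio is at most $\Delta$. Since $(D/2)^{1/k}\ge\max(\sqrt2,D^{1/k}/2)$, we have $|L|=\Omega(kD^{1/k})$.

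In the remaining case, at most $k-1$ members of $\Pi$ are above $1/2$. Build the ladder for $\{1-p:p\in\Pi\}$ and reverse it. By Lemma \ref{lem:thin}(i), reversal together with $p\mapsto1-p$ changes capacity by at most a constant factor.
\end{proof}

\begin{proof}[Proof of (b)]
Let $z_1=1$, $z_i=32cz_{i-1}^2$ and $H=z_q$. Let $L$ be the union of the ladders on $\{s+z_1,\dots,s+z_q\}$ for $0\le s<H$. Then $|L|=qH$. Since $\log\log H=q+\BO(1)$, we can take $q=\Theta(K)$.

Let $f$ be non-decreasing. Call an integer $x$ a \emph{jump} if $\lfloor h(x+1)\rfloor>\lfloor h(x)\rfloor$. For $i\ge2$, let $Z_i$ be the set of integers in $[0,2H)$ whose distance to the nearest jump lies in $(z_{i-1},z_i]$. These sets are disjoint.

Consider a set that is feasible under $f$, and let $A_s$ be its part in ladder $s$. Mark all but the first $c+1$ elements of each $A_s$. Let $y=s+z_i$ be marked, and let $x=\min A_s$. By \eqref{eq:L2} and \eqref{eq:L1}, $1<h(y)-h(x)\le cz_{i-1}$. So $[x,y)$ contains at least one jump and at most $2cz_{i-1}$ jumps. It contains at least $z_i/2$ integers. Of these, at most
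\[
2cz_{i-1}(2z_{i-1}+1)+2z_{i-1}\le8cz_{i-1}^2=z_i/4
\]
are within $z_{i-1}$ of a jump inside or outside the interval. Hence $|Z_i\cap[s,s+z_i)|\ge z_i/4$.

An integer lies in $[s,s+z_i)$ for at most $z_i$ values of $s$. So $s+z_i$ is marked in $A_s$ for at most $4|Z_i|$ values of $s$. Altogether, $\sum_s|A_s|\le(c+1)H+8H=\BO(|L|/q)$.
\end{proof}

For (c) we use periodic ladders. A dense feasible subset of a ladder with a short period forces $h$ to grow steadily along it. By \eqref{eq:L1}, such growth is too fast for ladders with much longer periods.

\begin{proof}[Proof of (c)]
Let $q\ge2$ and $m=q^2$. Put $H_0=3c^2$ and, for $1\le j\le q$,
\[
B_j=H_{j-1}^2,\qquad H_j=B_j^{m+1}.
\]
Let $H=H_q$. The \emph{$j$-block} with offset $\xi\in\mathbb Z$ is $\{\xi+B_j^i:1\le i\le m\}\cap[0,H)$. At most $2H$ offsets give a non-empty block. For $0\le s<H_j$, let $C_{j,s}$ be the union of the $j$-blocks with $\xi\equiv s\pmod{H_j}$. These blocks do not interleave, since $B_j^m<H_j$. For each $j$, an integer $y\in[0,H)$ lies in exactly $m$ of the sets $C_{j,s}$, and which ones depends only on $y\bmod H_j$.

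Let $L$ be the union of the ladders on all the sets $C_{j,s}$. Then $|L|=qmH$. Since $\log\log H=\BO(q\log q)$, we can take $q=\Theta(K/\log K)$.

Consider a set that is feasible under some $f$, with parts $A_{j,s}\subseteq C_{j,s}$. Call $x\in A_{j,s}$ \emph{thin} if $|A_{j,s}\cap[x,y)|<(y-x)/H_j$ for some $y\in(x,H]$. Repeatedly take the least uncovered thin element together with its interval $[x,y)$. This covers the thin elements by disjoint intervals, so $A_{j,s}$ has at most $H/H_j$ of them. There are at most $qH$ thin links in all. Let $A'_{j,s}$ be what remains of $A_{j,s}$ when they are removed.

We claim that for $j<j'$, each block of $C_{j',s'}$ contains at most one element of $A'_{j,s}\cap A'_{j',s'}$. Suppose that it contains $x<y=\xi+B^i$, where $B=B_{j'}$. The predecessor of $y$ in $C_{j',s'}$ is $\xi+B^{i-1}$, so \eqref{eq:L1} gives $h(y)-h(x)\le cB^{i-1}$. As $x$ is not thin in $A_{j,s}$, applying \eqref{eq:L2} to that set gives
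\[
\frac{B^i}{2H_j}\le\frac{y-x}{H_j}\le|A_{j,s}\cap[x,y)|\le c^2B^{i-1}.
\]
This contradicts $B\ge H_j^2>2c^2H_j$ and proves the claim.

Let $\phi_j(y)\le m$ be the number of $s$ with $y\in A'_{j,s}$. For $j<j'$, the number $H_j$ divides $B_{j'}$. A $j'$-block thus lies in one residue class modulo $H_j$, and it meets at most $m$ of the sets $C_{j,s}$. By the claim, $\sum_y\phi_j(y)\phi_{j'}(y)\le2Hm$. Let $\mu$ be the average of $\sum_j\phi_j(y)$ over $0\le y<H$. The Cauchy--Schwarz inequality gives
\[
\mu^2\le\frac1H\sum_y\Big(\sum_j\phi_j(y)\Big)^2\le m\mu+2mq^2=m\mu+2m^2,
\]
so $\mu\le2m$. The set therefore has at most $2mH+qH\le3|L|/q$ links.
\end{proof}

\section{Further Applications}\label{sec:further}

\subsubsection*{Scheduling}
If $L$ can be partitioned into $\chi$ feasible sets, then each $L'\subseteq L$ has $\PCopt(L')\ge|L'|/\chi$. Corollary \ref{cor:alg} thus schedules an $\Omega(1/(\chi K))$ fraction of the remaining links in one slot. Repeating it gives an $\BO(\log n\cdot\log\log\log\Delta)$-approximate schedule in any metric space, with one assignment $\calP_p$ per slot. The corresponding ratio in \cite{HHMW}, with one exponent throughout, is $\BO(\log n\cdot\log\log\Delta)$.

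\subsubsection*{Bounded Power}
Suppose that $N>0$ and that no power may exceed $P_{\max}$. Then \eqref{eq:sum} still holds, with the limit imposed on both sides, once uniform power $P_{\max}$ is added to the list. Following \cite{HHMW,K12}, we treat the long links separately. Let $\ell_*^\alpha=P_{\max}/(2\beta N)$.

Links of length at most $\ell_*$ are non-weak under the permitted powers $P_{\max}(\ell/\ell_*)^{p\alpha}$, so Theorem \ref{thm:list} applies to them. In a feasible set, the longer links use power above $P_{\max}/2$. Raising their powers to $P_{\max}$ at most doubles the interference among them, and it does not reduce the interference each can tolerate. Keep each with probability $1/4$. By Markov's inequality, a kept link succeeds with probability at least $1/2$. So an eighth of the longer links are feasible under uniform power.

\appendix

\section{Missing Proofs from Section \ref{sec:model}}\label{app:model}

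\begin{proof}[Proof of Lemma \ref{lem:thin}]
(i) Let $\tau=2\beta\eta\le1/2$. Keep each link of $X$ independently with probability $\rho=\tau/(4R)$. Then delete every kept link whose total $b$-weight to the kept links exceeds $\tau$. The expected number of deletions is at most $2\rho^2R|X|/\tau=\rho|X|/2$, so in some outcome at least $\rho|X|/2$ links survive. Since $\tau<1$, no affectance between survivors is truncated in $b$. The survivors are therefore $\calP$-sparse. If $X$ is $\calP$-feasible, then $\sum_v\hat b_v(X)\le2\beta\sum_va_X(v)\le2|X|$.

(ii) The first bound follows from $\sigma(v,u)\le a_v(u)+a_u(v)$. It implies that $d_{vw}d_{wv}\ge102^2\ell_v\ell_w$. Let $\ell_w\le\ell_v$ and $\delta=\delta(v,w)$. One endpoint of $v$ is within $\delta+\ell_w$ of both endpoints of $w$, and the other is within $\delta+2\ell_v$ of them. If $\delta<100\ell_w$, then $d_{vw}d_{wv}<101\ell_w\cdot102\ell_v$, a contradiction.
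\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ind}]
We may assume that $X$ is non-empty and that all its links follow $v$. Let $u\in X$ minimize $\rho=d(r_u,r_v)$. A link $w\in X$ with $d_{wv}<\rho/2$ has $\ell_w>\rho/2$. Two such links would have senders less than $\rho$ apart, against \eqref{eq:sep}, so there is at most one. Every other $w\ne u$ has $d_{wu}\le d_{wv}+\rho\le3d_{wv}$. Since $\ell_v\le\ell_u$ and $p\le1$, this gives $a_w(v)\le3^\alpha a_w(u)$. Hence $\sum_{w\in X}\min(1,2\beta a_w(v))\le2+3^\alpha$. Reversal gives the same bound for the affectance caused by $v$.
\end{proof}

\section{Missing Proof from Section \ref{sec:structural}: Partitions}\label{app:part}

\begin{proof}[Proof of Proposition \ref{prop:part}]
Choose a large constant $\gamma$, and then a large constant $G$ with $G^\alpha\ge\gamma^2$. Let $\lambda_i=G^{5^i}$, and let $L_0$ be one link of length $\lambda_0$. The set $L_i$ has a root link of length $\lambda_i$ and, beyond each of its two endpoints, a copy of $L_{i-1}$ at distance $G\lambda_{i-1}$ from that endpoint. By induction, $L_i$ has diameter at most $2\lambda_i$. We use the binary tree $L_q$ with $q=\Theta(\log\log\Delta)$.

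Give the child on the sender side $1/\gamma$ times the power of its parent. Give the child on the receiver side $\gamma$ times the signal $P/\ell^\alpha$ of its parent. Every downward step then divides the power by at least $\gamma$ and multiplies the signal by at least $\gamma$. Let $v\ne w$ be $i$ and $j$ steps below the root $u$ of the smallest subtree containing both. If $d_{vw}\ge\ell_u$, then $a_v(w)\le\gamma^{-i-j}$. Otherwise, either $v=u$ and $w$ is on the sender side, or $w=u$ and $v$ is on the receiver side. In both cases $a_v(w)\le\gamma^{2-i-j}G^{-\alpha}\le\gamma^{-i-j}$. So each link receives affectance at most $\sum_{i+j\ge1}2^i\gamma^{-i-j}\le1/(2\beta)$, and $L_q$ is feasible.

Now let $w$ be a descendant of a link $u$ of length $\lambda_i$. Both endpoints of $w$ are within $(G+2)\lambda_{i-1}$ of the endpoint of $u$ on their side, while $\sqrt{\ell_u\ell_w}\ge G^2\lambda_{i-1}$. If $p\ge1/2$ and $w$ is on the sender side, then $a^p_u(w)\ge(G^2/(G+2))^\alpha>1/\beta$. If $p\le1/2$ and $w$ is on the receiver side, the same bound holds for $a^p_w(u)$. So each member of a $\calP_p$-feasible set has descendants in the set on at most one side. A uniformly random root-to-leaf path therefore meets the set at most twice in expectation. The path has $q+1$ links, so at least $(q+1)/2$ parts are needed.
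\end{proof}

\end{document}
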